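\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}

\def\mcE{\mathcal{E}}
\def\mcN{\mathcal{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\title[A short construction of a non-canonical diffusion]{A short construction of a non-canonical diffusion on the Sierpi\'nski carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Qiu and Wang proved that the Sierpi\'nski carpet, with a self-similar measure that weights corner cells and side cells differently, carries a diffusion with two-sided sub-Gaussian heat kernel estimates in the Euclidean metric. We give a short proof, based on reflecting a single shortest path.
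\end{abstract}

\maketitle

\section{Introduction}
Barlow and Bass \cite{BB89} obtained Brownian motion on the Sierpi\'nski carpet as a limit of reflected Brownian motions. They went on to prove resistance estimates \cite{BB90} and sub-Gaussian heat kernel estimates \cite{BB92,BB99}, and Kusuoka and Zhou \cite{KZ} gave a construction from graphs. In all of this work, cells of equal size carry equal weight. On post-critically finite self-similar sets, unequal weights have long been part of the theory \cite{HK,Ki}.

In 2025, Cao, Qiu and Wang \cite{CQW} showed that unequal weights are possible on the standard carpet $F$ as well. Fix $\rho>0$. Let $\mu$ be the self-similar probability measure on $F$ with weight $1/(4+4\rho)$ on each of the four corner cells and weight $\rho/(4+4\rho)$ on each of the four side cells. Their result is the following.

\begin{thm}\label{thm1}
For every $\rho>0$ there are $\beta\geq2$, constants $C_1,\dots,C_4>0$ and a $\mu$-symmetric Feller diffusion on $F$ whose transition density $q_t(x,y)$ with respect to $\mu$ is continuous and satisfies
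\begin{equation}\label{e:main}
\begin{split}
\frac{C_1}{\mu(B(x,t^{1/\beta}))}&\exp\Big(-C_2\Big(\frac{|x-y|^\beta}{t}\Big)^{\frac1{\beta-1}}\Big)\leq q_t(x,y)\\
&\leq\frac{C_3}{\mu(B(x,t^{1/\beta}))}\exp\Big(-C_4\Big(\frac{|x-y|^\beta}{t}\Big)^{\frac1{\beta-1}}\Big)
\end{split}
\end{equation}
for all $x,y\in F$ and $0<t\leq1$.
\end{thm}

The proof in \cite{CQW}, which is the only earlier one we know, obtains the elliptic Harnack inequality from weighted versions of the corner and knight moves of \cite{BB89}. The resistance estimates come from a separate study of flows of bounded variation. A criterion of Grigor'yan and Hu \cite{GH}, followed by a tightness and resolvent argument, gives a process on the unbounded carpet. Murugan's theorem on reflected diffusions in uniform domains \cite{Mu24} then brings it back to $F$.

In this paper, one observation replaces both the knight moves and the flows. Take a function on a few neighbouring squares, and fold the squares onto one. Choose the left-right crossing along which the function varies least, counting all copies at once. Add the mirror image of this crossing in the diagonal, and unfold. The result is a connected web on which the oscillation of the function is controlled by its energy, and by planarity no long path can avoid it. The weights do no harm, because folding changes them by a constant factor on each square. The same folding also replaces the theorem on reflected diffusions. Beyond textbook facts, we quote one result: the general criterion of Grigor'yan and Telcs \cite{GT} for random walks (Theorem \ref{thmGT}). It plays the part that \cite{GH} plays in \cite{CQW}.

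The ingredients have a history. The link between shortest paths and resistance is Duffin's \cite{Du}. Bourdon and Kleiner \cite{BK} summed length functions over reflected tiles, and used planarity, to study combinatorial modulus on the unweighted carpet. Proposition \ref{propweb} adapts their idea. Deducing a Harnack inequality from the maximum principle and an energy bound for $\log u$ goes back at least to Granlund \cite{Gr}, and was done on graphs by Murugan and Shimizu \cite{MS}. Extension operators like that of Lemma \ref{lemint} appear in \cite{BB90,CQW,CQW2}, and folded processes in \cite{BBKT,CQW}. For equal weights, there are recent analytic constructions by Cao, Qiu and Y.~Wang \cite{CQW2}, using a low-dimension hypothesis, and by Murugan \cite{Mu26}, using Eriksson-Bique's solution of the resistance conjecture \cite{EB}. We need neither of these inputs.

The paper is arranged as follows.

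Section \ref{section2} sets up the weighted graph and the folding map.

Section \ref{section3} contains the main step, the construction of the web.

Sections \ref{section4} and \ref{section5} derive the Harnack inequality and the resistance estimates from it. Section \ref{section6} passes to the limit and proves Theorem \ref{thm1}.

\section{Notation}\label{section2}
Put $\kappa=4+4\rho$. The constants $C,c>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\rho$ and on any parameter declared to be fixed. For an integer $i\geq0$, let $D(i)$ be the set of positions of the digit $1$ in the ternary expansion of $i$.

\begin{deff}
(1). A \emph{cell} is a square $Q=[i,i+1]\times[j,j+1]$ with integers $i,j\geq0$ such that $D(i)\cap D(j)=\emptyset$. Its \emph{weight} is $\rho_Q=\rho^{\#D(i)+\#D(j)}$.

(2). For $n\geq0$, an \emph{$n$-block} is a square $S=3^nQ$, where $Q$ is a cell. Its weight is $\rho_S=\rho_Q$. We write $S_n=[0,3^n]^2$.

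(3). The \emph{Sierpi\'nski carpet} is $F=\bigcap_n\bigcup_{Q\subset S_n}3^{-n}Q$. Its Euclidean balls are denoted by $B(x,r)$.
\end{deff}

The weights of the cells in $S_n$ add up to $\kappa^n$. By self-similarity, $\mu$ is a sum of measures of mass $\kappa^{-n}\rho_Q$ carried by the squares $3^{-n}Q$, $Q\subset S_n$.\medskip

\noindent(Graphs). Let $G$ be the graph whose vertices and edges are the corners and sides of the cells. Let $V$ be its vertex set, $d$ its graph distance, and $B_G(x,r)=\{y\in V:d(x,y)<r\}$. For an edge $e=\{x,y\}$ put $|\nabla f|(e)=|f(x)-f(y)|$. For a cell $Q$ and a block $S$, define
\[
\mcE_Q(f)=\rho_Q\sum_{e\subset Q}|\nabla f|(e)^2,\qquad \mcE_S(f)=\sum_{Q\subset S}\mcE_Q(f),\qquad \mcE(f)=\sum_Q\mcE_Q(f).
\]
Thus the edge $e$ has conductance $w(e)=\sum_{Q\supset e}\rho_Q$, and the vertex $x$ has mass $\nu(x)=\sum_{e\ni x}w(e)=2\sum_{Q\ni x}\rho_Q$. Using only the cells in $S_n$, we define $G_n$, $V_n$, $\mcE_n$, $w_n$ and $\nu_n$ in the same way. The \emph{resistance} $R_n$ is given by
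\begin{equation}\label{e:Rn}
R_n^{-1}=\min\{\mcE_n(f): f=0\text{ on the left side of }S_n,\ f=1\text{ on the right side}\}.
\end{equation}

\noindent(Folding). The following facts are read off from the digits. Each cell lies in exactly one $n$-block. The cells in an $n$-block $S$ are translates of those in $S_n$, with weights multiplied by $\rho_S$. The cells in $S_n$ and their weights are invariant under the symmetries of $S_n$, and they cover its boundary. In particular, the sides of blocks are paths in $G$, and $3^{-n}V_n\subset F$. It follows that the $1$-Lipschitz map
\[
\pi_n(x_1,x_2)=\big(\dist(x_1,2\cdot3^n\Z),\ \dist(x_2,2\cdot3^n\Z)\big)
\]
sends each $n$-block $S$ isometrically onto $S_n$, and the part of $G$ in $S$ onto $G_n$. Let $\iota_S:S_n\to S$ be the inverse map. Then
\begin{equation}\label{e:fold}
\rho_{\iota_SQ}=\rho_S\,\rho_Q\ \text{ for }Q\subset S_n,\qquad\text{so}\qquad\mcE_S(f)=\rho_S\,\mcE_n(f\circ\iota_S).
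\end{equation}
If $S$ and $S'$ share a side, then $\iota_S=\iota_{S'}$ on the corresponding side of $S_n$.

\begin{lem}\label{lemgeo}
Fix $A\geq1$.

(1). If $n$-blocks $S,S'$ are within distance $A3^n$, then $\rho_S\asymp\rho_{S'}$. In particular, $w(e)\asymp\nu(x)$ for $x\in e$.

(2). If two $n$-blocks meet only at a corner, then a third $n$-block shares a side with both.

(3). The vertex set of an $n$-block has $d$-diameter at most $4\cdot3^n$. Moreover, $|x-y|\leq d(x,y)\leq24\|x-y\|_\infty$ on $V$.

(4). If the vertex $x$ lies in the $n$-block $S$ and $A^{-1}\leq3^{-n}r\leq A$, then $\nu(B_G(x,r))\asymp\kappa^n\rho_S$. The measures $\nu$ and $\mu$ are doubling, and
\begin{equation}\label{e:vol}
\nu(B_G(x,r))\asymp\kappa^n\mu(B(3^{-n}x,3^{-n}r))\qquad\text{for }x\in V_n,\ 1\leq r\leq3^n.
\end{equation}
\end{lem}
\begin{proof}
Adding $1$ to $i$ turns the final $2$'s into $0$'s and raises one other digit. So $D(i)$ and $D(i+1)$ differ by exactly one element, which gives (1). For (2), let the blocks have indices $(i,j)$ and $(i',j')$. Since $|i-i'|=1$, we may assume that $D(i')\subset D(i)$. Then $(i',j)$ is the index of a block.

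(3). Within a $(k+1)$-block, any corner of a $k$-block is joined to a corner of the larger block by at most two sides of $k$-blocks. So a vertex of an $n$-block is within $2(1+3+\dots+3^{n-1})<3^n$ steps of one of its corners. This gives the diameter bound. If $3^{n-1}\leq\|x-y\|_\infty<3^n$, then $n$-blocks containing $x$ and $y$ intersect, so $d(x,y)\leq8\cdot3^n$.

(4). The ball meets boundedly many $n$-blocks, and by (1) the cells of each have total weight $\asymp\kappa^n\rho_S$. Conversely, for a suitable $k=k(A)$ the ball contains the vertices of an $(n-k)$-block inside $S$, unless $n<k$, in which case $\nu(x)\asymp\kappa^n\rho_S$. This proves the first claim. In the same way, $\mu(B(x,r))\asymp\kappa^{-n}\rho_Q$ if $x\in F\cap3^{-n}Q$, $Q\subset S_n$ and $A^{-1}\leq3^nr\leq A$. The other claims follow from these two estimates.
\end{proof}

\section{Crossings}\label{section3}
A path in $G$ is \emph{$n$-long} if its image under $\pi_n$ meets two opposite sides of $S_n$. Every side of an $n$-block is $n$-long. So is every path whose ends differ by at least $2\cdot3^n$ in some coordinate.

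A family of $n$-blocks is \emph{connected} if any two members are joined by a chain in the family in which consecutive blocks share a side. By Lemma \ref{lemgeo}(2), the $n$-blocks containing a given vertex form a connected family. Hence so do the $n$-blocks that meet a given ball of $G$.

Throughout this section, $\sigma(x_1,x_2)=(x_2,x_1)$.

\subsection{The web}
\begin{prop}\label{propweb}
Let $\mcN$ be a connected family of $N$ $n$-blocks with union $U$, and let $f:V\cap U\to\R$. There is a set $W\subset V\cap U$ with the following properties.

(1). $W$ meets every $n$-long path in $U$.

(2). For each $S\in\mcN$, the set $W\cap S$ contains an $n$-long path.

(3). $\displaystyle(\osc_Wf)^2\leq4NR_n\sum_{S\in\mcN}\rho_S^{-1}\mcE_S(f)$, where $\osc_Wf=\max_Wf-\min_Wf$.
\end{prop}
\begin{proof}
Give each edge $e$ of $G_n$ the length
\[
\ell(e)=\sum_{S\in\mcN}\big(|\nabla f|(\iota_Se)+|\nabla f|(\iota_S\sigma e)\big).
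\]
Let $\gamma$ be an $\ell$-shortest path in $G_n$ from the left side to the right side, and let $L$ be its length. Let $u$ be the $\ell$-distance from the left side, truncated at $L$. Then $u=0$ on the left side, $u=L$ on the right side, and $|\nabla u|\leq\ell$. By \eqref{e:Rn}, the Cauchy--Schwarz inequality and \eqref{e:fold},
\begin{equation}\label{e:L}
L^2\leq R_n\mcE_n(u)\leq R_n\sum_ew_n(e)\ell(e)^2\leq4NR_n\sum_{S\in\mcN}\rho_S^{-1}\mcE_S(f).
\end{equation}

Put $K=\gamma\cup\sigma\gamma$ and $W=\bigcup_{S\in\mcN}\iota_SK$. Property (2) holds because $\iota_S\gamma\subset W$. In a square, a left-right lattice path and a bottom-top lattice path always have a common vertex. So $K$ meets every path of $G_n$ that joins two opposite sides, and this gives (1).

For the same reason $\gamma$ meets $\sigma\gamma$. Thus $K$ is connected, and it touches all four sides of $S_n$. Hence $\iota_SK$ meets $\iota_{S'}K$ whenever $S$ and $S'$ share a side, and $W$ is a connected subgraph. By the definition of $\ell$, the sum of $|\nabla f|$ over the edges of this subgraph is at most $L$. So $\osc_Wf\leq L$, and (3) follows from \eqref{e:L}.
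\end{proof}

\subsection{Interpolation}
\begin{lem}\label{lemint}
For $n\geq0$ and $g:V\to\R$ there is a function $I_ng:V\to\R$ such that
\[
\mcE_{3^nQ}(I_ng)\leq4R_n^{-1}\mcE_Q(g)\qquad\text{for every cell }Q.
\]
If $g$ is constant on the corners of a cell or an edge $T$, then $I_ng$ equals this constant on $V\cap3^nT$.
\end{lem}
\begin{proof}
Let $h:V_n\to[0,1]$ attain the minimum in \eqref{e:Rn}, and let $h'=h\circ\sigma$. For $S=3^nQ$ and $i,j\in\{0,1\}$, let $a_{ij}$ be the value of $g$ at the corner $3^{-n}\iota_S(3^ni,3^nj)$ of $Q$. Define
\[
(I_ng)\circ\iota_S=a_{00}(1-h)(1-h')+a_{10}h(1-h')+a_{01}(1-h)h'+a_{11}hh'.
\]
On a side of $S_n$, only the two coefficients belonging to its ends appear, and at a corner only one appears. So the definitions on different blocks agree, and the last assertion holds.

The right side is a polynomial in $(h,h')$. Its partial derivatives on $[0,1]^2$ are bounded by $b=\max_{e\subset Q}|\nabla g|(e)$. Hence its gradient on $G_n$ is at most $b(|\nabla h|+|\nabla h'|)$, and \eqref{e:fold} gives $\mcE_S(I_ng)\leq4\rho_Qb^2R_n^{-1}\leq4R_n^{-1}\mcE_Q(g)$.
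\end{proof}

We record both results in terms of balls.

\begin{cor}\label{corball}
Let $x\in V$ and $r\geq200$. Define $n$ by $3^n\leq r/200<3^{n+1}$, so that $n$-blocks have $d$-diameter at most $r/50$. Let $S$ be an $n$-block containing $x$.

(1). There is a function $\varphi$ equal to $1$ on $B_G(x,3r/2)$ and to $0$ off $B_G(x,2r)$, with $\mcE(\varphi)\lesssim\rho_S/R_n$.

(2). Fix $A\geq1$, and let $\mcN$ be the family of $n$-blocks that meet $B_G(x,Ar)$. For each $f:V\to\R$ there is a set $W$ that meets every $n$-long path in $B_G(x,Ar)$ and satisfies
\[
(\osc_Wf)^2\lesssim\frac{R_n}{\rho_S}\sum_{S'\in\mcN}\mcE_{S'}(f).
\]
\end{cor}
\begin{proof}
For (1), take $\varphi=I_ng$, where $g$ is the indicator of $\{v\in V:d(x,3^nv)<7r/4\}$. For (2), apply Proposition \ref{propweb}. In both cases boundedly many $n$-blocks are involved, and their weights are $\asymp\rho_S$ by Lemma \ref{lemgeo}(1).
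\end{proof}

\section{Harnack Inequality}\label{section4}
A function $u$ on $V$ is \emph{harmonic} in a finite set $\Omega$ if $\mcE(u,g)=0$ for all $g$ vanishing off $\Omega$. Equivalently, at each point of $\Omega$ it equals the $w$-weighted mean of its values at the neighbours.

\begin{thm}\label{thmH}
There is a constant $C$ such that, for all $x\in V$, $r>0$ and $u:V\to[0,\infty)$ harmonic in $B_G(x,2r)$,
\[
u(y)\leq Cu(z)\qquad\text{for }y,z\in B_G(x,r).
\]
\end{thm}
\begin{proof}
For $r<200$ this follows from the mean value property, since $w(e)\asymp\nu(v)$ for $v\in e$. Let $r\geq200$, and take $n$, $S$, $\varphi$ and $\mcN$ from Corollary \ref{corball} with $A=4/3$. Then $\varphi=1$ on the blocks of $\mcN$. After adding an arbitrarily small constant, we may assume that $u>0$.

For each edge $\{a,b\}$, expanding both sides shows that
\begin{multline*}
\big(u(a)-u(b)\big)\Big(\frac{\varphi(a)^2}{u(a)}-\frac{\varphi(b)^2}{u(b)}\Big)\\
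=\big(\varphi(a)-\varphi(b)\big)^2-\bigg(\varphi(a)\sqrt{\frac{u(b)}{u(a)}}-\varphi(b)\sqrt{\frac{u(a)}{u(b)}}\bigg)^2.
\end{multline*}
If $\varphi(a)=\varphi(b)=1$, the last square is $(2\sinh\frac s2)^2\geq s^2$, where $s=\log u(a)-\log u(b)$. Multiply by the conductances and sum. Since $\mcE(u,\varphi^2/u)=0$, we obtain
\[
\sum_{S'\in\mcN}\mcE_{S'}(\log u)\leq\mcE(\varphi)\lesssim\rho_S/R_n.
\]
So the set $W$ that Corollary \ref{corball}(2) assigns to $\log u$ satisfies $\osc_W\log u\lesssim1$.

By the maximum principle, there is a path from $y$ to the complement of $B_G(x,5r/4)$ on which $u\geq u(y)$. Likewise there is such a path from $z$ on which $u\leq u(z)$. Stop both at their first exit from this ball, so that they lie in $B_G(x,4r/3)$. By Lemma \ref{lemgeo}(3), the ends of each path differ by at least $r/96\geq2\cdot3^n$ in some coordinate. Hence both paths are $n$-long, and both meet $W$. Therefore $\log u(y)-\log u(z)\leq\osc_W\log u\lesssim1$.
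\end{proof}

\section{Resistance Estimates}\label{section5}
\begin{thm}\label{thmR}
There is $\beta\geq2$ such that $\kappa^nR_n\asymp3^{n\beta}$ for $n\geq0$.
\end{thm}

\subsection{Upper bound}
\begin{lem}\label{lemup}
$R_{n+m}\lesssim R_nR_m$ for $n,m\geq0$.
\end{lem}
\begin{proof}
Let $f$ attain $R_{n+m}^{-1}$ in \eqref{e:Rn}. For $v\in V_m$, the $n$-blocks in $S_{n+m}$ that contain $3^nv$ form a connected family with at most four members. Let $W_v$ be the set given by Proposition \ref{propweb} for this family and $f$. Choose a vertical side of one of these blocks that ends at $3^nv$. This side is $n$-long, so it contains a point of $W_v$. Let $g(v)$ be the value of $f$ at that point. Then $g=0$ on the left side of $S_m$ and $g=1$ on the right side.

If $v,v'$ are corners of a cell $Q\subset S_m$, then $3^nQ$ belongs to both families. By Proposition \ref{propweb}(1) and (2), $W_v$ meets $W_{v'}$, so
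\[
|g(v)-g(v')|\leq\osc_{W_v}f+\osc_{W_{v'}}f.
\]
Proposition \ref{propweb}(3) and Lemma \ref{lemgeo}(1) now give $\mcE_Q(g)\lesssim R_n\sum_S\mcE_S(f)$, where $S$ runs over the $n$-blocks in $S_{n+m}$ that meet $3^nQ$. Summing over $Q$, we get $R_m^{-1}\leq\mcE_m(g)\lesssim R_nR_{n+m}^{-1}$.
\end{proof}

\subsection{Lower bound}
\begin{lem}\label{lemlow}
$R_{n+m}\geq\frac14R_nR_m$ for $n,m\geq0$.
\end{lem}
\begin{proof}
Let $g$ attain $R_m^{-1}$, and extend it arbitrarily to $V$. By Lemma \ref{lemint}, $I_ng$ is admissible for $R_{n+m}^{-1}$, and $\mcE_{n+m}(I_ng)\leq4R_n^{-1}R_m^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmR}]
By the two lemmas, $\log(CR_n)$ is subadditive and $\log(R_n/4)$ is superadditive. Fekete's lemma gives $\lambda>0$ with $R_n/4\leq\lambda^n\leq CR_n$. Put $\beta=\log(\kappa\lambda)/\log3$. The test function $3^{-n}x_1$ shows that $R_n^{-1}\leq2\kappa^n9^{-n}$, so $\beta\geq2$.
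\end{proof}

\noindent\textbf{Remark.} This is the same $\beta$ as in \cite{CQW}, where $R_n$ is replaced by the resistance across the weighted planar domain $\bigcup_{Q\subset S_n}Q$. Indeed, the two resistances are comparable. In one direction, interpolate bilinearly on cells. In the other, assign to each vertex the mean over a vertical edge at that vertex, and use the trace and Poincar\'e inequalities on the unit square. The remark is not used below.

\section{Scaling limits}\label{section6}
For finite sets $\Omega\subset\Omega'\subset V$, let
\[
\res(\Omega,\Omega')^{-1}=\inf\{\mcE(f):f=1\text{ on }\Omega,\ f=0\text{ off }\Omega'\}.
\]

\begin{lem}\label{lemann}
Fix $M\geq2$. For $x\in V$ and $r\geq1$,
\begin{equation}\label{e:ann}
\res\big(B_G(x,r),B_G(x,Mr)\big)\asymp\frac{r^\beta}{\nu(B_G(x,r))}.
\end{equation}
\end{lem}
\begin{proof}
For $r<200$ both sides are $\asymp1/\nu(x)$, since only boundedly many edges are involved and all have conductance $\asymp\nu(x)$. Let $r\geq200$, and take $n$ and $S$ from Corollary \ref{corball}. By Theorem \ref{thmR} and Lemma \ref{lemgeo}(4), the right side of \eqref{e:ann} is $\asymp R_n/\rho_S$. So the lower bound is Corollary \ref{corball}(1).

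For the upper bound, let $f$ be admissible, and apply Corollary \ref{corball}(2) with $A=M+1$. The set $W$ meets the sides of $S$, where $f=1$. It also meets the sides of an $n$-block containing a vertex at distance $\lceil(M+\frac12)r\rceil$ from $x$, where $f=0$. Hence $1\lesssim R_n\mcE(f)/\rho_S$.
\end{proof}

The random walk on $G$ leaves $x$ along the edge $e$ with probability $w(e)/\nu(x)$. Let $p_k(x,y)$ be its $k$-step transition probability divided by $\nu(y)$, and write $\Theta(t,r)=(r^\beta/t)^{1/(\beta-1)}$. We use the following part of \cite[Theorem 3.1]{GT}.

\begin{thm}[Grigor'yan--Telcs]\label{thmGT}
Let $\beta\geq2$, and let $(G,w)$ be any infinite connected weighted graph with $\inf_{x\in e}w(e)/\nu(x)>0$. Suppose that $\nu$ is doubling, that the Harnack inequality of Theorem \ref{thmH} holds, and that \eqref{e:ann} holds for each fixed $M\geq2$. Then there are $C,c>0$ such that, for all $x,y\in V$ and $k\geq1$,
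\begin{align}
p_k(x,y)&\leq\frac{C\,e^{-c\Theta(k,d(x,y))}}{\nu(B_G(x,k^{1/\beta}))},\label{e:UE}\\
p_k(x,y)+p_{k+1}(x,y)&\geq\frac{c\,e^{-C\Theta(k,d(x,y))}}{\nu(B_G(x,k^{1/\beta}))}\qquad\text{if }k\geq d(x,y).\label{e:LE}
\end{align}
\end{thm}

We have checked all the hypotheses for our graph. It remains to fold the walk and let the mesh go to zero.

Let $p^{(n)}_k$ be the kernel, with respect to $\nu_n$, of the walk on $(G_n,w_n)$. Call a vertex $x$ \emph{even} if $x_1+x_2$ is even. Working with even vertices and even times removes the periodicity of the walk. Put
\[
E_n=3^{-n}\{x\in V_n:x\text{ is even}\}\subset F,\qquad T_n=3^{-n\beta}\{1,2,\dots\},
\]
and for $x,y\in E_n$ and $t\in T_n$ define
\[
\mu_n(\{x\})=\frac{\nu_n(3^nx)}{4\kappa^n},\qquad q^n_t(x,y)=4\kappa^n\,p^{(n)}_{2\cdot3^{n\beta}t}(3^nx,3^ny).
\]
The $q_t^n$ are symmetric Markov kernels with respect to $\mu_n$, and they satisfy the Chapman--Kolmogorov equation. We write $P_t^n$ for the corresponding operators.

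The measure $\mu_n$ arises from $\mu$ by moving the mass $\kappa^{-n}\rho_Q$ of each square $3^{-n}Q$ to two of its corners. No mass moves farther than $\sqrt2\,3^{-n}$. Hence $\mu_n\to\mu$ weakly. By doubling, $\mu_n(B(x,r))\lesssim\mu(B(x,r))$ for $r\geq3^{-n}$, and the two are comparable for $r\geq3^{1-n}$.

\begin{lem}\label{lemfold}
For $x,y\in E_n$ and $t\in T_n$ with $t\leq1$, the kernel $q^n_t(x,y)$ satisfies the upper bound in \eqref{e:main}. It satisfies the lower bound if also $t\geq2\cdot3^{n(1-\beta)}$. The constants do not depend on $n$.
\end{lem}
\begin{proof}
Let $z\in V$ and $y\in V_n$. By \eqref{e:fold}, the edges from $z$ to $\pi_n^{-1}(y)$ have total conductance $w_n(\{\pi_nz,y\})\sum_{S\ni z}\rho_S$, and $\nu(z)=\nu_n(\pi_nz)\sum_{S\ni z}\rho_S$. Here $S$ runs over $n$-blocks, and $w_n$ vanishes on non-edges. So $\pi_n$ maps the walk on $G$ to the walk on $G_n$. For $x,y\in V_n$ we get
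\begin{equation}\label{e:images}
p^{(n)}_k(x,y)=\frac1{\nu_n(y)}\sum_{z\in\pi_n^{-1}(y)}p_k(x,z)\nu(z)=\sum_S\rho_S\,p_k(x,\iota_Sy).
\end{equation}

Let $x,y$ be even, and let $k=2\cdot3^{n\beta}t$. Then $p_{k+1}(x,y)=0$, because $G$ is bipartite. If $t\geq2\cdot3^{n(1-\beta)}$, then $k\geq4\cdot3^n\geq d(x,y)$. So the term $S=S_n$ of \eqref{e:images} is bounded below by the right side of \eqref{e:LE}.

For the upper bound, let $S=3^n([i,i+1]\times[j,j+1])$ and $l=\max\{i-1,j-1,0\}$. Then $d(x,\iota_Sy)\geq l3^n$, and $d(x,\iota_Sy)\geq|x-y|$ because $\pi_n$ is $1$-Lipschitz. As $k\leq2\cdot3^{n\beta}$,
\[
\Theta(k,d(x,\iota_Sy))\geq\tfrac12\Theta(k,|x-y|)+\tfrac14l^{\beta/(\beta-1)}.
\]
Also $\rho_S\leq(1+\rho)^{i+j}$, and $\sum_{i,j}(1+\rho)^{i+j}\exp(-cl^{\beta/(\beta-1)})<\infty$. So \eqref{e:images} shows that $p^{(n)}_k$ satisfies \eqref{e:UE}, with $|x-y|$ in place of $d(x,y)$ and with new constants. Now rescale, using Lemma \ref{lemgeo}(3) and \eqref{e:vol}.
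\end{proof}

Summing the upper bound over dyadic annuli and using doubling, we get
\begin{equation}\label{e:tail}
\int_{|z-x|\geq r}q^n_t(x,z)\,\mu_n(dz)\leq C\exp(-c\,r/t^{1/\beta})\qquad\text{for }r>0,\ t\in T_n,\ t\leq1.
\end{equation}
The next lemma is a coupling form of the classical oscillation argument (compare \cite{FS}).

\begin{lem}\label{lemequi}
Let $a>0$. For large $n$, the kernels $q^n_t(x,y)$ with $t\geq a$ are uniformly bounded, and
\[
\lim_{r\to0}\limsup_{n\to\infty}\ \sup|q^n_t(x,y)-q^n_{t'}(x',y')|=0,
\]
where the supremum is over $t,t'\geq a$ in $T_n$ and points of $E_n$ with $|t-t'|,|x-x'|,|y-y'|\leq r$.
\end{lem}
\begin{proof}
Define
\begin{gather*}
\omega_n(a,r)=\sup\big\{|P^n_tf(x)-P^n_tf(x')|:\ t\geq a,\ 0\leq f\leq1,\ |x-x'|\leq r\big\},\\
\omega=\sup_{a>0}\,\lim_{r\to0}\,\limsup_{n\to\infty}\omega_n(a,r)\in[0,1].
\end{gather*}
We claim that $\omega=0$. Let $r^\beta<\min\{a,1\}/4$. For large $n$, choose $s\in T_n\cap[r^\beta,2r^\beta]$, and let $|x-x'|\leq r$. By Lemma \ref{lemfold}, both $q^n_s(x,\cdot)$ and $q^n_s(x',\cdot)$ are $\gtrsim1/\mu_n(B(x,r))$ on $E_n\cap B(x,r)$. So the positions $\xi,\xi'$ at time $s$ of the chains started from $x,x'$ can be coupled to agree with probability at least $\varepsilon$, where $\varepsilon>0$ depends only on $\rho$. By \eqref{e:tail}, for every $\Lambda\geq1$ the event $|\xi-\xi'|>(2\Lambda+1)r$ has probability at most $Ce^{-c\Lambda}$. Writing $P^n_tf=P^n_s(P^n_{t-s}f)$, we find that
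\[
\omega_n(a,r)\leq(1-\varepsilon)\,\omega_n\big(a/2,(2\Lambda+1)r\big)+Ce^{-c\Lambda}.
\]
Let $n\to\infty$ and then $r\to0$, and take the supremum over $a$. This gives $\omega\leq(1-\varepsilon)\omega+Ce^{-c\Lambda}$. Since $\Lambda$ is arbitrary, $\omega=0$.

Now choose $s\in T_n$ between $\min\{a,1\}/4$ and $\min\{a,1\}/2$. By Lemma \ref{lemfold}, $q^n_s$ is bounded by a constant depending only on $a$ and $\rho$. Since $q^n_t(\cdot,y)=P^n_{t-s}\big(q^n_s(\cdot,y)\big)$, we get the uniform bound and the equicontinuity in $x$. Equicontinuity in $y$ follows by symmetry. Equicontinuity in time then follows from \eqref{e:tail} and the identity
\[
q^n_{t+\tau}(x,y)-q^n_t(x,y)=\int\big(q^n_t(z,y)-q^n_t(x,y)\big)\,q^n_\tau(x,z)\,\mu_n(dz).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Extend $q^n$ to $(0,\infty)\times F\times F$ by rounding each variable to a nearest point of $T_n$ or $E_n$. By Lemma \ref{lemequi} and the Arzel\`a--Ascoli argument, a subsequence converges locally uniformly to a continuous function $q_t(x,y)$, symmetric in $x$ and $y$. Since $\mu_n\to\mu$ weakly,
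\[
\int q_t(x,y)\,\mu(dy)=1,\qquad q_{s+t}(x,y)=\int q_s(x,z)q_t(z,y)\,\mu(dz).
\]
As $3^{n(1-\beta)}\to0$ and $\mu$ is doubling, Lemma \ref{lemfold} gives both bounds in \eqref{e:main} for all $x,y\in F$ and $0<t\leq1$.

The Markov operators $P_tf(x)=\int q_t(x,y)f(y)\,\mu(dy)$ preserve $C(F)$. The upper bound in \eqref{e:main} gives \eqref{e:tail} for $q$ and $\mu$, so $P_tf\to f$ uniformly as $t\to0$ for every $f\in C(F)$. Thus $(P_t)$ is the semigroup of a $\mu$-symmetric Feller process $X$ on $F$, with transition density $q$. Finally, the same tail bound gives $E^x|X_{t+s}-X_t|^{2\beta}\lesssim s^2$ for $s\leq1$. By Kolmogorov's criterion, $X$ has continuous paths.
\end{proof}

\end{document}
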